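# Localization of cohomological induction over an arbitrary base ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oshima realized cohomologically induced $(\mathfrak g,K)$-modules as sheaf cohomology on an orbit $K/M$, for complex algebraic groups with $K$ reductive. We prove such a realization over every commutative ring, without reductivity, and for Lie algebras of arbitrary dimension. The formula uses the full stabilizer $M$. We determine exactly when $M$ can be replaced by a Levi factor, as in the classical statement. For proper orbits over noetherian rings we also prove derived Frobenius reciprocity.

## 1. Introduction

### 1.1. Previous results

Hecht, Miličić, Schmid and Wolf [HMSW] related cohomological induction to $\mathcal D$-modules on the full flag variety. Miličić–Pandžić [MP] reproved this in equivariant derived categories, and Kitchen [Ki] treated partial flag varieties.

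The most general comparison I know is Oshima's. Let $K\to G$ be a homomorphism of complex linear algebraic groups with finite kernel, with $K$ reductive. Let $i:Y=K/M\to X=G/H$ be the orbit of the base point, and let $L$ be a Levi factor of $M$. For an $(\mathfrak h,M)$-module $V$, he proves [O, Theorems 4.1 and 6.6]
$$H^s(Y,\,i^{-1}i_+\mathcal O_Y\otimes\mathcal V)\cong R^{\dim Y+s}I_L^K\big(U(\mathfrak g)\otimes_{U(\mathfrak h)}(V\otimes\det(\mathfrak g/\mathfrak h))\big).\tag{1}$$
Here $I_L^K$ is the Zuckerman functor and $\mathcal V$ is a sheaf associated with $V$.

Both sides have since been studied over rings. Hayashi [H1, H2] constructed derived Zuckerman functors and proved flat base change over noetherian rings. Hayashi–Januszewski [HJ] built integral models from twisted $\mathcal D$-modules, and Hayashi [H3] proved their projectivity for proper orbits over Dedekind domains. A categorical treatment of Harish-Chandra modules over arbitrary fields is given in [ADR].

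To my knowledge, the two sides have been compared only in characteristic zero over a field. The introduction of [HJ] states the comparison over $\mathbb C$, and notes that over rings the derived algebraic construction "produces huge torsion".

### 1.2. Setting

Let $A$ be any commutative ring, and write $\otimes=\otimes_A$. A *group* is a flat, finitely presented, affine $A$-group scheme whose cotangent module at the identity is projective. This includes all smooth affine group schemes, and all affine group schemes of finite type over a field. If $M\subset K$ are groups with $M$ closed, then $\mathfrak m$ is a direct summand of the finite projective module $\mathfrak k$.

A *pair* $(\mathfrak g,K)$ is a Lie algebra $\mathfrak g\supset\mathfrak k$ with a $K$-module structure by Lie automorphisms, extending $\operatorname{Ad}$ and differentiating to $\operatorname{ad}|_{\mathfrak k}$. The $(\mathfrak g,K)$-modules form a Grothendieck category $\mathcal C(\mathfrak g,K)$. The Zuckerman functor $I_M^K$ is the right adjoint of the restriction $\mathcal C(\mathfrak g,K)\to\mathcal C(\mathfrak g,M)$ [H1].

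Fix a subpair $(\mathfrak h,M)\subset(\mathfrak g,K)$, with $M$ closed in $K$, such that:

* **(H1)** The fppf quotient $Y=K/M$ is a scheme, and $\mathfrak k/\mathfrak m$ has constant rank $d$.
* **(H2)** $\mathfrak h\cap\mathfrak k=\mathfrak m$, and the $A$-modules $\mathfrak h/\mathfrak m$ and $\mathfrak n:=\mathfrak g/(\mathfrak h+\mathfrak k)$ are projective, of any rank.

Over a field, these conditions say only that $\mathfrak h\cap\mathfrak k=\mathfrak m$. Put
$$\operatorname{ind}V=U(\mathfrak g)\otimes_{U(\mathfrak h)}V,\qquad \delta=\textstyle\bigwedge^d(\mathfrak k/\mathfrak m)^*.$$

For an $M$-module $N$, let $\underline N$ be the associated $K$-equivariant quasi-coherent sheaf on $Y$. Write $\ell$ for the action of $K$ and $\mathfrak k$ by left translation.

For $V\in\mathcal C(\mathfrak h,M)$, the sheaf $\underline{\mathfrak h}\subset\underline{\mathfrak g}=\mathcal O_Y\otimes\mathfrak g$ acts on $\underline{\delta\otimes V}$ through the factor $V$. Define $\operatorname{Loc}V$ to be the quotient of the sheaf $U(\mathfrak g)\otimes\underline{\delta\otimes V}$ by the relations
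$$u\eta\otimes s=u\otimes\ell(\eta)s\qquad(\eta\in\mathfrak k),\tag{R1}$$
$$\textstyle\sum_i ux_i\otimes f_is=u\otimes\xi s\qquad(\xi=\sum_i f_i\otimes x_i\in\underline{\mathfrak h}).\tag{R2}$$
Here $\mathfrak g$ acts by left multiplication and $K$ acts diagonally. Section 5 identifies $\operatorname{Loc}$, up to the usual twists, with Oshima's sheaf over $\mathbb C$ and with the twisted $\mathcal D$-module direct image over $A$. Put $\Lambda V=\Gamma(Y,\operatorname{Loc}V)$.

### 1.3. Results

**Theorem A.** For every $V\in\mathcal C(\mathfrak h,M)$ and $s\in\mathbb Z$ there is a natural isomorphism of $(\mathfrak g,K)$-modules
$$H^s(Y,\operatorname{Loc}V)\cong R^{d+s}I_M^K(\operatorname{ind}V).$$
Moreover $R^s\Lambda=H^s(Y,\operatorname{Loc}-)$, and $R\Lambda\cong RI_M^K\circ\operatorname{ind}\,[d]$ on $D^+(\mathcal C(\mathfrak h,M))$.

**Theorem B.** Let $L\subset M$ be a closed subgroup such that $K/L$ is a scheme.

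1. For every $(\mathfrak h,L)$-module $V$ there is a spectral sequence of $(\mathfrak g,K)$-modules
$$H^s(Y,\operatorname{Loc}(R^tI_L^MV))\Rightarrow R^{d+s+t}I_L^K(\operatorname{ind}V).$$
In particular, $R^nI_L^K(\operatorname{ind}V)=0$ for $n<d$.
2. Suppose $M,L$ are smooth and $M/L\cong\mathbb A^u_A$ as a scheme. For $V\in\mathcal C(\mathfrak h,M)$ there are canonical maps
$$\rho^s:H^s(Y,\operatorname{Loc}V)\to R^{d+s}I_L^K(\operatorname{ind}V).$$
If $V$ has no $\mathbb Z$-torsion, then $\rho^0$ is bijective. If $V$ is a $\mathbb Q$-vector space, then all $\rho^s$ are bijective.
3. Suppose in addition that $u>0$ and $K/L$ is affine. Then both conditions in part 2 are also necessary. If $V$ has no $\mathbb Z$-torsion, then $R^{d+1}I_L^K(\operatorname{ind}V)$ has nonzero $p$-torsion for every prime $p$ with $pV\ne V$.

**Theorem C.** Suppose $A$ is noetherian, $K,M$ are smooth, and $Y$ is proper. For $V\in\mathcal C(\mathfrak h,M)$ and $E\in\mathcal C(\mathfrak g,K)$ there are natural isomorphisms
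$$\operatorname{Ext}^n_{\mathfrak h,M}(V,E)\cong\operatorname{Hom}_{D(\mathfrak g,K)}(R\Lambda(V)[d],E[n]).$$

Oshima's theorem is a special case of Theorem B(2) with $A=\mathbb C$. Already over $\mathbb C$, the results remove three of his restrictions:

* $K$ need not be reductive.
* $\mathfrak g$ and $\mathfrak h$ need not be algebraic or finite-dimensional.
* In B(1), the action of $L$ on $V$ need not extend to $M$.

Theorem B(3) shows that the comparison behind (1) fails over $\mathbb Z$ and in characteristic $p$, so passing to $M$ is necessary. Theorem C supplies the left adjoint (Bernstein) form of cohomological induction over rings. Section 8 gives consequences for integral models.

As in (1), we always apply Zuckerman functors to *induced* modules. No claim is made about the integral forms of [H2] that are built from produced modules.

## 2. Preliminaries

**2.1. PBW.** Let $\mathfrak a\subset\mathfrak b$ be Lie algebras with $\mathfrak a$ and $\mathfrak b/\mathfrak a$ projective. The filtration $U_n(\mathfrak b)U(\mathfrak a)$ of $U(\mathfrak b)$ has graded pieces $S^n(\mathfrak b/\mathfrak a)\otimes U(\mathfrak a)$. This follows from the usual PBW theorem after localizing at primes of $A$, where projective modules become free.

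Thus $U(\mathfrak b)$ is a projective right $U(\mathfrak a)$-module. The module $U(\mathfrak b)\otimes_{U(\mathfrak a)}V$ has a filtration $F_n$ with graded pieces $S^n(\mathfrak b/\mathfrak a)\otimes V$.

By (H2), this applies to all inclusions among $\mathfrak m,\mathfrak k,\mathfrak h,\mathfrak g$. The corresponding restrictions $\mathcal C(\mathfrak b,M)\to\mathcal C(\mathfrak a,M)$ have exact left adjoints, so they preserve injectives.

**2.2. Associated sheaves** (see [J, I.5]). The scheme $Y$ is quasi-compact and separated, and $\pi:K\to Y$ is affine and faithfully flat. For an affine open $Y'\subset Y$, put $K'=\pi^{-1}Y'$. Then $\underline N(Y')=(\mathcal O(K')\otimes N)^M$, where $M$ acts on functions by right translation $r$.

By descent, $\pi^*\underline N=\mathcal O_K\otimes N$. Hence $N\mapsto\underline N$ is exact and faithful, and commutes with tensor products, colimits and base change.

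For a $K$-module $E$ and $e\in E$, define $\tilde e\in\mathcal O(K)\otimes E$ by $\tilde e(k)=k^{-1}e$. All points here are scheme-valued. The element $\tilde e$ is invariant under the diagonal action, and $e\otimes s\mapsto\tilde e\otimes s$ gives the *tensor identity*
$$E\otimes\underline N\cong\underline{E\otimes N}.$$

If $N$ is an injective $M$-module, then $\underline{N'\otimes N}$ has no higher cohomology for any $M$-module $N'$. Indeed, $N$ is a summand of $\mathcal O(M)\otimes N_{\rm triv}$. So $\underline{N'\otimes N}$ is a summand of the direct image of a quasi-coherent sheaf on the affine scheme $K$.

**2.3. Actions on cohomology.** Our sheaves will be quasi-coherent, or have exhaustive filtrations indexed by $\mathbb N$ with quasi-coherent graded pieces. Such sheaves are acyclic on affine opens. Their cohomology, and the hypercohomology of bounded complexes of them, is computed by the Čech complex of any finite affine cover. For the sheaves below it therefore commutes with flat base change.

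If $H$ is such a cohomology group, left translation gives an action of $K(B)$ on $H\otimes B$, functorial in the flat $A$-algebra $B$. Taking $B=\mathcal O(K)$ and $\mathcal O(K)\otimes\mathcal O(K)$ makes $H$ a $K$-module (cf. [H2, Lemma 2.2.1]). Taking $B=A[\varepsilon]/(\varepsilon^2)$ shows that the differential of this action is induced by $\ell$.

## 3. The derived Zuckerman functor

Let $P_p=U(\mathfrak k)\otimes_{U(\mathfrak m)}\bigwedge^p(\mathfrak k/\mathfrak m)$, with the standard Chevalley–Eilenberg differential. This is a resolution of $A$ in $\mathcal C(\mathfrak k,M)$, because its PBW-graded complex is the Koszul complex of $\mathfrak k/\mathfrak m$. Its terms are $A$-projective, so $P_\bullet\otimes E$ resolves $E$ for every $E$.

For $W\in\mathcal C(\mathfrak g,M)$, define a complex of sheaves $(\operatorname{DR}(W),\partial)$ by
$$\operatorname{DR}^p(W)(Y')=\operatorname{Hom}_{\mathfrak k,M}(P_p,\mathcal O(K')\otimes W)=\operatorname{Hom}_M\big(\textstyle\bigwedge^p(\mathfrak k/\mathfrak m),\mathcal O(K')\otimes W\big).$$
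Here $(\mathfrak k,M)$ acts diagonally, by $r$ on functions. Thus $\operatorname{DR}^p(W)=\underline{\bigwedge^p(\mathfrak k/\mathfrak m)^*\otimes W}$, and $\operatorname{DR}$ is exact. If $K,M$ are smooth, $\operatorname{DR}(A)$ is the de Rham complex of $Y$.

Let $x\in\mathfrak g$ act on $\mathcal O(K')\otimes W$ by the pointwise action of $\tilde x\in\mathcal O(K)\otimes\mathfrak g$. Since $\tilde x$ is invariant, this commutes with the diagonal action. So $\mathfrak g$ acts on the complex $\operatorname{DR}(W)$, and $\ell(a)\,\tilde x\,\ell(a)^{-1}=\widetilde{\operatorname{Ad}(a)x}$ for $a\in K$. For a $(\mathfrak g,K)$-module $E$, the tensor identity gives an isomorphism of complexes
$$\operatorname{DR}(E)\cong\operatorname{DR}(A)\otimes E.\tag{2}$$

**Proposition 1.** There is an isomorphism $R^nI_M^KW\cong\mathbb H^n(Y,\operatorname{DR}(W))$ of $\delta$-functors with values in $\mathcal C(\mathfrak g,K)$. This requires only that $K/M$ be a scheme and that $\mathfrak g/\mathfrak k$ be projective.

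In characteristic zero, formulas of this kind go back to Duflo–Vergne [DV] and [MP]. Step 3 below needs neither complete reducibility nor a noetherian hypothesis.

*Proof. Step 1: the hypercohomology groups are $(\mathfrak g,K)$-modules.* By 2.3 and the conjugation formula above, it remains to show that the two actions of $\mathfrak k$ agree.

For $\eta\in\mathfrak k$ write $\tilde\eta=\sum a_i\otimes\eta_i$, and put $\iota_\eta c=\sum a_i\,c(\eta_i,\ldots)$. This preserves relative cochains, because $\tilde\eta$ is $M$-invariant. Cartan's formula and the Leibniz rule give
$$\begin{aligned}((\partial\iota_\eta+\iota_\eta\partial)c)(x_1,\dots,x_p)={}&\sum_i a_i\,\big(\eta_i\cdot c(x_1,\dots,x_p)\big)\\&+\sum_{i,j}\Big((r(x_j)a_i)\,c(\dots,\eta_i,\dots)+a_i\,c(\dots,[x_j,\eta_i],\dots)\Big),\end{aligned}$$
where the displayed entries in the second line replace $x_j$. The second line vanishes because $\tilde\eta$ is $\mathfrak k$-invariant. Since $\sum a_i\,r(\eta_i)=-\ell(\eta)$, we obtain
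$$\partial\iota_\eta+\iota_\eta\partial=\tilde\eta-\ell(\eta).\tag{3}$$
So the two actions agree on hypercohomology.

*Step 2: degree zero.* Let $C^\bullet=\Gamma(Y,\operatorname{DR}(W))$, a complex of $K$-modules. We claim that for every $K$-module $E$ there is an isomorphism of complexes
$$\operatorname{Hom}_K(E,C^\bullet)\cong\operatorname{Hom}_{\mathfrak k,M}(P_\bullet\otimes E,W).\tag{4}$$
Linear maps $\phi:P_p\otimes E\to W$ correspond bijectively to maps $\Phi:P_p\otimes E\to\mathcal O(K)\otimes W$ that intertwine the $K$-action on $E$ with $\ell$. The correspondence is
$$\Phi(q\otimes e)(k)=\phi(q\otimes k^{-1}e),$$
with inverse given by evaluation at $1$. For $m\in M$ and $\eta\in\mathfrak k$ we have
$$(m\cdot\Phi(q\otimes e))(k)=m\,\phi(q\otimes m^{-1}k^{-1}e),$$
$$(\eta\cdot\Phi(q\otimes e))(k)=\eta\,\phi(q\otimes k^{-1}e)-\phi(q\otimes\eta k^{-1}e).$$
Thus $\Phi$ is $(\mathfrak k,M)$-linear in $q$ exactly when $\phi$ is $(\mathfrak k,M)$-linear. This proves (4).

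In particular,
$$\operatorname{Hom}_K(E,H^0C^\bullet)=\operatorname{Hom}_{\mathfrak k,M}(E,W).\tag{5}$$
If $E$ is a $(\mathfrak g,K)$-module, the identity $k^{-1}xe=(\operatorname{Ad}(k^{-1})x)\,k^{-1}e$ shows that $\mathfrak g$-linear maps correspond under (5). Hence $H^0C^\bullet=I_M^KW$.

*Step 3: vanishing on injectives.* Let $W$ be injective in $\mathcal C(\mathfrak g,M)$. By 2.1 it is injective as a $(\mathfrak k,M)$-module and as an $M$-module. By 2.2, $\mathbb H^n(Y,\operatorname{DR}(W))=H^nC^\bullet$.

The right side of (4) is exact in positive degrees for every $E$. For $n>0$, take $E=\ker(C^n\to C^{n+1})$. The inclusion $E\to C^n$ is a cocycle in $\operatorname{Hom}_K(E,C^\bullet)$, so it factors through $\partial:C^{n-1}\to C^n$. Therefore $H^nC^\bullet=0$.

Hypercohomology is thus an effaceable $\delta$-functor whose degree-zero term is $I_M^K$. ∎

## 4. Proof of Theorem A

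**Proposition 2.** The complex $\operatorname{DR}(\operatorname{ind}V)$ has cohomology only in degree $d$, and this cohomology sheaf is $\operatorname{Loc}V$, compatibly with $\mathfrak g$ and $K$. The functor $\operatorname{Loc}$ is exact. It has a natural exhaustive filtration with $F_{-1}=0$, $\mathfrak gF_n\subset F_{n+1}$, and
$$\operatorname{gr}_n\operatorname{Loc}V=\underline{\delta\otimes S^n\mathfrak n\otimes V}.\tag{6}$$

For $\mathcal D$-modules this is the familiar filtration by normal degree; see [H3].

*Proof.* Put $W=\operatorname{ind}V$, with its PBW filtration, and set
$$F_n\operatorname{DR}^p(W)=\underline{\textstyle\bigwedge^p(\mathfrak k/\mathfrak m)^*\otimes F_{n+p-d}W}.$$
This is an exhaustive filtration by subcomplexes, and it is zero for $n<0$.

The only terms of $\partial$ that raise PBW degree are those where $\mathfrak k$ acts on $W$. So the graded complex is the complex of sheaves associated with
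$$\textstyle\bigwedge^\bullet(\mathfrak k/\mathfrak m)^*\otimes S(\mathfrak g/\mathfrak h)\otimes V,$$
with the Koszul differential of $\mathfrak k/\mathfrak m\to\mathfrak g/\mathfrak h$.

By (H2), $\mathfrak g/\mathfrak h\cong\mathfrak k/\mathfrak m\oplus\mathfrak n$ as $A$-modules. The Koszul complex $\bigwedge^\bullet(\mathfrak k/\mathfrak m)^*\otimes S(\mathfrak k/\mathfrak m)$ is $A$-linearly homotopy equivalent to $\delta[-d]$. Hence the displayed complex is exact outside degree $d$. Its top cokernel is canonically the $M$-module $\delta\otimes S\mathfrak n\otimes V$.

By induction on $n$ and passage to the union, $\operatorname{DR}(W)$ has cohomology only in degree $d$, filtered as in (6). This cohomology sheaf is an exact functor of $V$, by the long exact sequence.

It remains to identify it with $\operatorname{Loc}V$. The $M$-module $W$ is the cokernel of
$$U(\mathfrak g)\otimes\mathfrak h\otimes V\to U(\mathfrak g)\otimes V,\qquad u\otimes x\otimes v\mapsto ux\otimes v-u\otimes xv.$$
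By the tensor identity for $U(\mathfrak g)$, the sheaf $\operatorname{DR}^d(W)$ is therefore $U(\mathfrak g)\otimes\underline{\delta\otimes V}$ modulo (R2), with the stated actions of $\mathfrak g$ and $K$.

Contraction $\mathfrak k\otimes\delta\to\bigwedge^{d-1}(\mathfrak k/\mathfrak m)^*$ is surjective. So $\operatorname{DR}^{d-1}(W)$ is the sum of the subsheaves $\iota_\eta\operatorname{DR}^d(W)$. By (3), the image of $\partial$ in degree $d$ is spanned by the sections
$$(\tilde\eta-\ell(\eta))(u\otimes s)=\eta u\otimes s-[\eta,u]\otimes s-u\otimes\ell(\eta)s=u\eta\otimes s-u\otimes\ell(\eta)s.$$
These are the relations (R1). ∎

*Proof of Theorem A.* Propositions 1 and 2 give the first assertion.

If $V$ is injective in $\mathcal C(\mathfrak h,M)$, it is injective as an $M$-module. Then (6) and 2.2 give $H^s(Y,\operatorname{Loc}V)=0$ for $s>0$. Hence $R^s\Lambda=H^s(Y,\operatorname{Loc}-)$.

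Finally, let $J^\bullet$ be a bounded below complex of injectives, and let $Q^{\bullet,\bullet}$ be a Cartan–Eilenberg resolution of $\operatorname{ind}J^\bullet$. The column $I_M^KQ^{a,\bullet}$ has cohomology only in degree $d$, equal to $\Lambda J^a$. Truncating the columns gives quasi-isomorphisms
$$\operatorname{Tot}I_M^KQ\longleftarrow\operatorname{Tot}\tau_{\le d}I_M^KQ\longrightarrow\Lambda J^\bullet[-d].$$
These are compatible with morphisms of resolutions, which proves the derived statement. ∎

## 5. Comparison with $\mathcal D$-modules

For $V'\in\mathcal C(\mathfrak h,M)$ put $\mathcal F=\underline{\delta\otimes V'}$. The antipode of $U(\mathfrak g)$ identifies $\operatorname{Loc}V'$ with $\mathcal F\otimes U(\mathfrak g)$ modulo
$$s\otimes\eta u=-\ell(\eta)s\otimes u,\qquad\textstyle\sum f_is\otimes x_iu=-\xi s\otimes u.\tag{7}$$

**Oshima's sheaf.** In the setting of (1), let $\mathcal L=\underline{\det(\mathfrak k/\mathfrak l)}$ and $V'=V\otimes\det(\mathfrak k/\mathfrak l)\otimes\det(\mathfrak g/\mathfrak h)$. Here $\mathfrak h$ and the unipotent radical of $M$ act trivially on $\det(\mathfrak k/\mathfrak l)$. By [O, Proposition 6.1], there is an equivariant isomorphism
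$$i^{-1}i_+\mathcal L\otimes_{i^{-1}\mathcal O_X}\mathcal V\cong\mathcal F\otimes_{\overline{\mathcal A}}(\mathcal O_Y\otimes U(\mathfrak g)).$$
The algebra $\overline{\mathcal A}$ is generated by $f\in\mathcal O_Y$, $\eta\in\mathfrak k$ and $\xi\in\underline{\mathfrak h}$. These act on $\mathcal F$ on the right by $f$, $-\ell(\eta)$ and $-\xi$. The relations defining the tensor product are exactly (7), so Oshima's sheaf is $\operatorname{Loc}V'$.

Zuckerman duality [KV, Theorem 3.5] states that
$$R^{d+s}I_L^K(W\otimes\det(\mathfrak k/\mathfrak l))\cong(P^{\mathfrak g,K}_{\mathfrak g,L})_{u-s}(W).$$
Together with Theorem B(2), this gives his main theorem [O, Theorem 4.1], of which (1) is an equivalent form.

**Twisted $\mathcal D$-modules over $A$.** Suppose $\mathfrak g,\mathfrak h$ come from smooth groups $G\supset H$, with $X=G/H$ a scheme. Suppose $K\subset G$ and $M=K\cap H$ are smooth. For an $H$-invariant character $\lambda$ of $\mathfrak h$, put
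$$\mathcal D_\lambda=(\mathcal O_X\otimes U(\mathfrak g))/(\xi-\lambda(\xi)),\qquad \xi\in\ker(\mathcal O_X\otimes\mathfrak g\to\mathcal T_X).$$
These are twisted differential operators without divided powers, as in [HJ].

Let $\mathfrak h$ act on $V$ by $\lambda$. Put $V'=V\otimes\det(\mathfrak g/\mathfrak h)$, and write $-\nu$ for the character by which $\mathfrak h$ acts on $V'$. Then $\mathcal F=\underline V\otimes\omega_Y\otimes i^*\omega_X^{-1}$, and the antipode identifies $\mathcal D_\lambda^{\rm op}$ with $\mathcal D_\nu$. The derived direct image along the immersion $i$ is
$$i_+\underline V=Ri_*(\mathcal F\otimes_{\mathcal D_{Y,\nu}}i^*\mathcal D_\nu).$$
The algebra $\mathcal D_{Y,\nu}$ is generated by $\mathcal O_Y$ and $\mathfrak k$. The sheaf $i^*\mathcal D_\nu$ is $\mathcal O_Y\otimes U(\mathfrak g)$ modulo the sections $(\xi-\nu(\xi))u$. The tensor product thus has the presentation (7), and Theorem A gives, over any $A$,
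$$\mathbb H^s(X,i_+\underline V)\cong R^{d+s}I_M^K\big(\operatorname{ind}(V\otimes\det(\mathfrak g/\mathfrak h))\big).\tag{8}$$

## 6. Proof of Theorem B

The quotient $M/L$ is a scheme, being a fibre of $K/L\to Y$. So Proposition 1 applies to $L\subset M$, for both pairs $(\mathfrak h,M)$ and $(\mathfrak g,M)$.

**Lemma 3.** For $V\in\mathcal C(\mathfrak h,L)$, there is a natural isomorphism of $(\mathfrak g,M)$-modules $\operatorname{ind}(R^tI_L^MV)\cong R^tI_L^M(\operatorname{ind}V)$.

*Proof.* On $M/L$, the inclusion $V\subset\operatorname{ind}V$ gives an $\mathfrak h$-linear, $M$-equivariant map $\operatorname{DR}(V)\to\operatorname{DR}(\operatorname{ind}V)$. It extends to
$$U(\mathfrak g)\otimes_{U(\mathfrak h)}\operatorname{DR}(V)\to\operatorname{DR}(\operatorname{ind}V).$$
This map respects PBW filtrations. On the $n$-th graded piece it is the tensor identity for the $M$-module $S^n(\mathfrak g/\mathfrak h)$. So it is an isomorphism on each affine open. Now take Čech cohomology, using that $U(\mathfrak g)$ is flat over $U(\mathfrak h)$. ∎

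*Proof of B(1).* We have $I_L^K=I_M^KI_L^M$. The functor $I_L^M$ preserves injectives, being right adjoint to an exact functor. Apply Lemma 3 and Theorem A to the Grothendieck spectral sequence. ∎

*Proof of B(2).* For $W=\operatorname{ind}V$, the adjunction unit $W\to RI_L^MW$ gives $RI_M^KW\to RI_L^KW$. Its effect on $H^{d+s}$ defines $\rho^s$. These maps are compatible with long exact sequences in $V$.

Under Lemma 3, the unit $W\to I_L^MW$ is induced from the unit $V\to I_L^MV$: both maps are $\mathfrak g$-linear and send $v\in V$ to $\tilde v$. By the spectral sequence, $\rho^0$ is therefore identified with $\Lambda(V\to I_L^MV)$. Also, all $\rho^s$ are bijective if $V\to RI_L^MV$ is an isomorphism.

Choose coordinates $t_1,\dots,t_u$ on $M/L$ vanishing at the base point. By Proposition 1 and (2),
$$R^jI_L^MV=H^j\big(\Omega^\bullet_{\mathbb Z[t_1,\dots,t_u]/\mathbb Z}\otimes_{\mathbb Z}V\big).$$
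If $V$ is torsion-free, the zeroth cohomology consists of the constants $V$. If $V$ is a $\mathbb Q$-vector space, the higher cohomology vanishes by the polynomial Poincaré lemma. ∎

**Lemma 4.** Under the hypotheses of B(3), if $V\neq0$ and $pV=0$ for a prime $p$, then $\rho^0$ is not surjective.

*Proof.* Put $V'=I_L^MV\supset V$ and $N=\delta\otimes V$, and consider the $K$-module
$$S=(\mathcal O(K)\otimes N)^{\mathfrak m,L}.$$
Since $pN=0$, multiplication by $f^p$ commutes with the $(\mathfrak m,L)$-action for every $f\in\mathcal O(K/L)$.

We first show that $S\ne0$. Choose a nonzero local section of $\underline N$. As $K/L$ is affine, it restricts to a nonzero $(\mathfrak m,L)$-invariant of $\mathcal O(K)_f\otimes N$ for some $f\in\mathcal O(K/L)$. This module is the direct limit of copies of $\mathcal O(K)\otimes N$ under multiplication by $f^p$. Invariants commute with direct limits, so $S\ne0$.

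Now suppose $\rho^0$ is surjective. Then $\Lambda V'\to\Lambda(V'/V)$ is zero. Restricting to the exact subfunctor $F_0\operatorname{Loc}$ gives
$$\Gamma(Y,\underline N)=\Gamma(Y,\underline{\delta\otimes V'}).$$
Apply $\operatorname{Hom}_K(E,-)$, Frobenius reciprocity, and (5) for $L\subset M$. For every $K$-module $E$ we get
$$\operatorname{Hom}_M(E,N)=\operatorname{Hom}_M(E\otimes\delta^{-1},V')=\operatorname{Hom}_{\mathfrak m,L}(E,N).$$
Take $E=S$. Evaluation at $1$ is $(\mathfrak m,L)$-linear, hence $M$-linear. Since $s(k)=(\ell(k^{-1})s)(1)$, every $s\in S$ satisfies $s(km)=m^{-1}s(k)$.

Fix $0\ne s\in S$. Applying the last identity to $s$ and to $f^ps$ gives
$$(f(km)-f(k))^p\,s(k)=0\qquad\text{for all }f\in\mathcal O(K/L).$$
By faithful flatness of $M\to M/L$, this holds in $\mathcal O(K)\otimes A[t_1,\dots,t_u]\otimes N$.

The two maps $K\times M/L\to K/L$ sending $(k,mL)$ to $kmL$ and to $kL$ have equalizer $K\times\{0\}$. Since $K/L$ is affine, the functions $f(km)-f(k)$ generate its ideal $(t_1,\dots,t_u)$. Taking $p$-th powers is additive modulo $p$, so $t_1^p\otimes s=0$. This contradicts $s\ne0$. ∎

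*Proof of B(3).* The source and target of $\rho^0$ are left exact in $V$. If $\rho^0$ is bijective for $V$, it is therefore bijective for $\ker(p:V\to V)$. Lemma 4 forces this kernel to vanish for every $p$.

If all $\rho^s$ are bijective, apply the five lemma to
$$0\to V\xrightarrow{p}V\to V/pV\to0.$$
It shows that $\rho^0$ is bijective for $V/pV$, so $V/pV=0$. Thus $V$ is a $\mathbb Q$-vector space.

Finally, suppose $V$ is torsion-free and $R^{d+1}I_L^K(\operatorname{ind}V)$ has no $p$-torsion. Then $R^dI_L^K(\operatorname{ind}V)\to R^dI_L^K(\operatorname{ind}(V/pV))$ is onto. Since $\rho^0$ is onto for $V$, it is onto for $V/pV$. Lemma 4 gives $V=pV$. ∎

## 7. Proof of Theorem C

We use Grothendieck–Serre duality [Co; Li, Chapter 4] in the following form. The scheme $Y$ is smooth and proper of relative dimension $d$ over the noetherian ring $A$, with canonical sheaf $\omega=\underline\delta$. Quasi-coherent sheaves on $Y$ have no cohomology above degree $d$. There is a trace $\operatorname{tr}:H^d(Y,\omega)\to A$, compatible with isomorphisms and base change, and hence $K$-invariant. For $\mathcal G$ quasi-coherent and $J$ an injective $A$-module, it induces
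$$\operatorname{Ext}^n_Y(\mathcal G,\mathcal O_Y\otimes J)\cong\operatorname{Hom}_A(H^{d-n}(Y,\omega\otimes\mathcal G),J).\tag{9}$$

We also use dimension shifting. A morphism of $\delta$-functors vanishing in negative degrees is an isomorphism if it is one on a class of objects into which every object embeds. To see this, induct on the degree; the five lemma gives first injectivity and then surjectivity. The dual statement holds for contravariant functors.

*Step 1: the map.* The contraction $\mathfrak k\otimes\omega\to\Omega^{d-1}_Y$ is onto, and $H^d$ is right exact. By (3),
$$\mathbb H^{2d}(Y,\Omega_Y^\bullet)=H^d(Y,\omega)/\mathfrak kH^d(Y,\omega),$$
so the trace factors through this group. Using the action map $\operatorname{ind}E\to E$ and (2), we obtain a natural $(\mathfrak g,K)$-map
$$\tau_E:H^d(Y,\operatorname{Loc}E)\to\mathbb H^{2d}(Y,\operatorname{DR}(E))=\mathbb H^{2d}(Y,\Omega_Y^\bullet)\otimes E\to E.$$
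On $H^d(Y,F_0\operatorname{Loc}E)=H^d(Y,\omega)\otimes E$ it induces $\operatorname{tr}\otimes1$.

By (6), $R\Lambda(V)[d]$ lies in degrees $\le0$ for every module $V$. So $\tau_E$ is the same as a morphism $R\Lambda(E)[d]\to E$. Define
$$\theta:\operatorname{Ext}^n_{\mathfrak h,M}(V,E)\to\operatorname{Hom}(R\Lambda(V)[d],E[n]),\qquad\theta(\alpha)=\tau_E[n]\circ R\Lambda(\alpha)[d].$$
Both sides vanish for $n<0$, and $\theta$ is compatible with long exact sequences in $V$.

It is also compatible with long exact sequences in $E$. Given $0\to E'\to E\to E''\to0$, complete $(\tau_{E'},\tau_E)$ to a morphism of triangles. The third arrow is determined by its effect on $H^0$. It equals $\tau_{E''}$, because $H^d(Y,\operatorname{Loc}E)\to H^d(Y,\operatorname{Loc}E'')$ is onto.

*Step 2: the case $(\mathfrak g,\mathfrak h)=(\mathfrak k,\mathfrak m)$.* Here $\operatorname{Loc}N=\omega\otimes\underline N$. Write $\Lambda_0$ for its global sections.

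By dimension shifting we may take $E=\mathcal O(K)\otimes J$, with the right regular action and $J$ injective over $A$. Evaluation at $1$ gives $\operatorname{Hom}_K(-,E)=\operatorname{Hom}_A(-,J)$. So the target of $\theta$ is $\operatorname{Hom}_A(H^{d-n}(Y,\omega\otimes\underline N),J)$.

The exact functor $N\mapsto\underline N$ has the exact right adjoint $\mathcal G\mapsto\Gamma(K,\pi^*\mathcal G)$ on quasi-coherent sheaves. Therefore
$$\operatorname{Ext}^n_M(N,E)\cong\operatorname{Ext}^n_Y(\underline N,\mathcal O_Y\otimes J).$$
The counit $\underline E=\mathcal O_Y\otimes E\to\mathcal O_Y\otimes J$ is again evaluation at $1$ on $E$. Under these identifications $\theta$ is the map (9), so it is bijective.

*Step 3: the general case.* By dimension shifting in $V$, we may take $V=U(\mathfrak h)\otimes_{U(\mathfrak m)}N$ for an $M$-module $N$. Then $\operatorname{ind}V=U(\mathfrak g)\otimes_{U(\mathfrak m)}N$. By Proposition 2, $\operatorname{Loc}V$ is also the localization of $N$ for the subpair $(\mathfrak m,M)$ of $(\mathfrak g,K)$.

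Use the filtration (6) for that subpair. The natural map
$$U(\mathfrak g)\otimes_{U(\mathfrak k)}(\omega\otimes\underline N)\to\operatorname{Loc}V$$
is, on graded pieces, the tensor identity for $S^n(\mathfrak g/\mathfrak k)$. So it is an isomorphism.

Restriction to $M$ preserves injectives. Hence the inclusions $\Lambda_0\subset\Lambda$ and $N\subset V$ induce a morphism
$$U(\mathfrak g)\otimes_{U(\mathfrak k)}R\Lambda_0(N)\to R\Lambda(V).$$
It is an isomorphism, by the preceding paragraph and flatness of $U(\mathfrak g)$ over $U(\mathfrak k)$.

The adjunctions for the two exact induction functors now identify $\theta$ with a map
$$\operatorname{Ext}^n_M(N,E)\to\operatorname{Hom}_{D(K)}(R\Lambda_0(N)[d],E[n]).$$
Since $\tau_E$ induces $\operatorname{tr}\otimes1$ on $H^d(Y,F_0\operatorname{Loc}E)$, this is the isomorphism of Step 2. ∎

## 8. Consequences for integral models

**Corollary D.** Let $V\in\mathcal C(\mathfrak h,M)$.

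1. If $V$ is $A$-flat, then for every $A$-algebra $B$, flat or not,
$$RI_M^K(\operatorname{ind}V)\otimes^{\mathbf L}B\cong RI_{M_B}^{K_B}(\operatorname{ind}V_B)\quad\text{in }D(B).$$
2. Suppose $A$ is noetherian, $Y$ is proper, and $\mathfrak g,V$ are finite $A$-modules. Then each $R^nI_M^K(\operatorname{ind}V)$ is finitely generated over $U(\mathfrak g)$. Its $\mathbb Z$-torsion is killed by a single positive integer.
3. Suppose $A$ is a Dedekind domain and $V$ is $A$-projective. If $\mathcal O(K)$ is $A$-projective, or if the hypotheses of part 2 hold, then $R^dI_M^K(\operatorname{ind}V)$ is $A$-projective.

*Proof.* (1) The alternating Čech complex of $\operatorname{DR}(\operatorname{ind}V)$ is bounded. By 2.2 it has $A$-flat terms and commutes with base change. Apply Proposition 1.

(2) By (6), $\operatorname{gr}\operatorname{Loc}V$ is a quotient of $S\mathfrak g\otimes\underline{\delta\otimes V}$. It is thus a coherent sheaf on $Y\times\operatorname{Spec}S\mathfrak g$, and by properness its cohomology is finite over $S\mathfrak g$.

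Filter $H^s(Y,\operatorname{Loc}V)$ by the images of $H^s(Y,F_n\operatorname{Loc}V)$. This filtration is exhaustive, and its graded module is a subquotient of $H^s(Y,\operatorname{gr}\operatorname{Loc}V)$. Finite generation follows. Since $U(\mathfrak g)$ is noetherian, the torsion submodule is finitely generated too.

(3) We follow the filtration argument that [H3] uses for proper orbits. We have
$$\operatorname{gr}_n\Lambda V\subset\Gamma(Y,\underline{\delta\otimes S^n\mathfrak n\otimes V})\subset\mathcal O(K)\otimes\delta\otimes S^n\mathfrak n\otimes V.$$
So $\operatorname{gr}_n\Lambda V$ is a submodule of a projective module in the first case, and is finite and torsion-free in the second. Over a Dedekind domain it is projective in both cases. The filtration splits, so $\Lambda V$ is projective. ∎

The ring $\mathcal O(K)$ is projective whenever $K$ is smooth with geometrically connected fibres [RG, I.3.3.1]. For such $K$, part 3 applies whether or not $Y$ is proper.

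Finally, consider the setting of (8), with $V$ free of $\mathbb Z$-torsion and $L$ as in Theorem B(2). Then
$$\Gamma(X,i_+\underline V)\cong R^dI_L^K\big(U(\mathfrak g)\otimes_{U(\mathfrak h)}(V\otimes\det(\mathfrak g/\mathfrak h))\big).$$
So, for orbits with a base point over $A$, the $\mathcal D$-module construction of [HJ] and the classical Zuckerman formula give the same integral model. In the next degree the two differ. If $u>0$ and $K/L$ is affine, the module defined with $L$ has torsion at every prime with $pV\neq V$, by Theorem B(3). The geometric module has bounded torsion under the hypotheses of Corollary D(2).
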